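\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=3.3cm,bottom=3.4cm,a4paper]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\titleformat{\section}[block]{\large\scshape\filcenter}{\thesection.}{1em}{}
\titleformat{\subsection}[hang]{\bfseries}{\thesubsection.}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{A Short Proof of Exponential Mixing in Quotients of Trees}
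\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-elementary discrete group of automorphisms of a locally finite tree and let $\widetilde F$ be a potential with finite Gibbs measure. We give a short proof of Kwon's theorem that the \emph{weighted spectral gap} property implies exponential mixing of the geodesic translation map. The proof uses no coding, no return times and no minorization, and it does not need $\Gamma$ to be full or the tree to be uniform. The resulting estimate holds for all bounded continuous functions and is exponential for H\"older ones. An example shows that continuity alone does not give an exponential rate.
\end{abstract}

\section{Introduction}

Let $\T$ be a locally finite tree, $\Gamma<\Aut(\T)$ a non-elementary discrete subgroup and $\widetilde F$ a $\Gamma$-invariant real function on the oriented edges of $\T$. The space of geodesics $\Gamma\backslash S\T$ carries a Gibbs measure $m=m_{\Gamma,F}^{\nu^-,\nu^+}$, which is preserved by the geodesic translation map $\phi$. Suppose that $m$ is finite. How fast do the correlations of $\phi$ decay? The error term in the count of a $\Gamma$-orbit depends on the answer.

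Kwon (\cite{K}, Theorem 1.1) obtained an exponential rate under a drift condition, for $\T$ uniform and $\Gamma$ \emph{full}, that is, containing every automorphism which preserves the projection $\T\to\Gamma\backslash\T$. He codes $\phi$ by a countable Markov shift as in \cite{BM}, bounds the probability of avoiding a finite set of states, removes these states one at a time, and locates the poles of a renewal generating function. Broise-Alamichel, Parkkonen and Paulin (\cite{BPP}, Sections 5.2 and 9.2; see also \cite{BPP2}) proved a criterion in terms of return times which does not need fullness. They use a finer coding and Young towers.

To state the drift condition, write $\xi_i$ for the edge from $\xi(i)$ to $\xi(i+1)$ on a geodesic $\xi$. For $\Gamma$-orbits $x,y$ of oriented edges, put
\begin{equation}\label{chain}
\pi(x)=m\{\xi_0\in x\},\qquad p(x,y)=\frac{m\{\xi_0\in x,\ \xi_1\in y\}}{\pi(x)},\qquad Pu(x)=\sum_y p(x,y)u(y).
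\end{equation}
This is a Markov chain on $\St=\{x:\pi(x)>0\}$, and $\pi$ is stationary because $m$ is $\phi$-invariant.

\begin{defn}[\cite{K}]
The pair $(\Gamma,\widetilde F)$ has the \emph{WSG} (weighted spectral gap) property if there are a finite set $B\subset\St$, a number $0<\rho<1$ and a function $t\colon\St\to\mathbb R_{\ge0}$, positive outside $B$, such that
\begin{equation}\label{WSG}
Pt\le\rho t\quad\text{on }\St- B.
\end{equation}
\end{defn}

Let $L_\Gamma=k\Z$ be the group generated by the translation lengths of the elements of $\Gamma$. We discard the null set of geodesics having an end outside the limit set, and put
$$S^k_o\T=\{\xi: d(o,\xi(0))\in k\Z\},\qquad X=\Gamma\backslash S_o^k\T.$$
The statement in \cite{K} presupposes that $S_o^k\T$ is invariant under $\Gamma$ and $\phi^k$, and that $m(X)=1$. Accordingly, $o$ denotes any vertex for which this invariance holds (such vertices always exist, see Remark \ref{base}), and we scale $m$ so that $m(X)=1$. For functions on $X$, viewed as $\Gamma$-invariant functions of geodesics, let
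\begin{align*}
\Cov_n(f,g)&=\int_X(f\circ\phi^{kn})\,g\,dm-\int_Xf\,dm\int_Xg\,dm,\\
\var_r(f)&=\sup\{|f(\xi)-f(\eta)|:\xi_i=\eta_i\text{ for }|i|\le r\}.
\end{align*}
We call $f$ \emph{H\"older} if $\var_r(f)=O(\lambda^r)$ for some $\lambda<1$.

\begin{thm}\label{main}
Let $\T$ be a locally finite tree, $\Gamma<\Aut(\T)$ a non-elementary discrete subgroup with $L_\Gamma=k\Z$, and $\widetilde F$ a potential for $\Gamma$. Suppose that $m$ is finite and $(\Gamma,\widetilde F)$ has the WSG property. Then there are $C>0$ and $0<\tau<1$ such that, for all bounded continuous $f,g$ on $X$ and all integers $n,r$ with $0\le 2r\le kn$,
\begin{equation}\label{estimate}
|\Cov_n(f,g)|\le C\tau^{kn-2r}\|f\|_\infty\|g\|_\infty+\var_r(f)\|g\|_\infty+\|f\|_\infty\var_r(g).
\end{equation}
In particular, if $f$ and $g$ are H\"older, then $\Cov_n(f,g)=O(\theta^n)$ for some $0<\theta<1$.
\end{thm}

For locally constant $f,g\in C_c(X)$, the last two terms vanish for large $r$, so one can take $\theta=\tau^k$. In the arXiv version of \cite{K}, the bound $O(\theta^n)$ is stated for all $f,g\in C_c(X)$. The argument there treats indicator functions of cylinders and then appeals to approximation, which does not preserve a rate. In fact the literal statement is false, so the last two terms of \eqref{estimate} cannot be omitted.

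\begin{exam}
Let the free group $\Gamma=\langle a,b\rangle$ act on its Cayley tree, with $\widetilde F=0$. Then $\Gamma$ is full, $k=1$, $X$ is compact, and WSG holds with $B=\St=\{a^{\pm1},b^{\pm1}\}$. The measure $\pi$ is uniform and $p(x,y)=1/3$ for $y\neq x^{-1}$. Let $u(a^{\pm1})=\pm1$, $u(b^{\pm1})=0$ and $g(\xi)=u(\xi_0)$. Since $Pu=u/3$, we have $\int(g\circ\phi^j)g\,dm=3^{-|j|}/2$ for $j\in\Z$. Hence the continuous function $f=\sum_{j\ge1}j^{-2}g\circ\phi^{-j}$ satisfies $\Cov_n(f,g)\ge1/(2n^2)$.
\end{exam}

The proof of Theorem \ref{main} rests on two observations. First, the past and the future of a geodesic are independent given its present edge \emph{in the tree}. Averaging them out expresses correlations through $P$, whether or not the chain codes $\phi$. Second, let $a_n$ be the norm of $P^n$ on functions of mean zero, for the norm $\sup|u|/t$. Looking separately outside $B$ and on $B$ gives
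$$a_n\le\max(\rho\,a_{n-1},\varepsilon_n),\qquad\text{where }\varepsilon_n\to0.$$
So $a_n\to0$, and a submultiplicative sequence which tends to zero does so exponentially.

That a drift condition implies geometric convergence of a Markov chain is classical (\cite{Po}, \cite{HS}, \cite{MT}); we prove what we need rather than quote it. The shortest earlier proof we know is that of Hairer and Mattingly \cite{HM}, which could replace the renewal argument in \cite{K}. It needs a minorization on a large sublevel set of $t$, a tuned weight and estimates for pairs of states, and none of these occurs here. Upgrading convergence without a rate to a contraction on the mean zero subspace is a familiar device for operators with a Doeblin--Fortet inequality, and we borrow it from that setting (see \cite{Ga} for an elementary account). The final approximation by averages over cylinders is as in \cite{Bo}.

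Section \ref{two} lists the standard facts that we use, none of which involves a rate of convergence. Section \ref{three} reduces correlations to the operator $P$. Section \ref{four} proves the exponential estimate and the theorem, and ends with a group which is not full.

\section{Notation and Preliminaries}\label{two}

\subsection{Trees and limit sets}
As in \cite{K}, automorphisms act without inversions. An oriented edge $e$ runs from $\partial_0e$ to $\partial_1e$, and $\overline e$ is its opposite. We write $e\to e'$ if $\partial_0e'=\partial_1e$ and $e'\ne\overline e$. The \emph{half-tree} of $e$ is the component of $\partial_1e$ after $e$ is removed, and the \emph{shadow} $\Sh(e)\subset\partial_\infty\T$ is its set of ends. The space $S\T$ consists of the isometric maps $\xi\colon\Z\to V\T$. Their ends are denoted by $\xi^\pm$, and $(\phi\xi)(i)=\xi(i+1)$.

Let $\Lambda_\Gamma$ be the limit set of $\Gamma$ and $C\Lambda_\Gamma\subset\T$ its convex hull. Since $\Gamma$ is discrete and non-elementary, the following hold (\cite{Gr}, Section 8.2; \cite{Tu}, Section 2).
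\begin{enumerate}
\item[(a)] Every non-empty closed $\Gamma$-invariant subset of $\partial_\infty\T$ contains $\Lambda_\Gamma$.
\item[(b)] The pairs formed by the repelling and attracting points of hyperbolic elements of $\Gamma$ are dense in $\Lambda_\Gamma\times\Lambda_\Gamma$.
\end{enumerate}

\subsection{Patterson densities and the measure $m$}
We recall the definition of $m$ (\cite{K}, Section 2.3; \cite{BPP}, Chapter 4). The Patterson densities $(\nu_v^\pm)_{v\in V\T}$ are $\Gamma$-equivariant families of finite non-zero measures on $\partial_\infty\T$, and the measures in each family are mutually equivalent. If $\delta$ is the critical exponent, then the conformality of $\nu^+$ across an edge $e$ reads
\begin{equation}\label{conformal}
\nu^+_{\partial_0e}=\exp(\widetilde F(e)-\delta)\,\nu^+_{\partial_1e}\quad\text{on }\Sh(e).
\end{equation}
The map $\xi\mapsto(\xi^-,\xi^+)$ identifies $[e]=\{\xi:\xi_0=e\}$ with $\Sh(\overline e)\times\Sh(e)$. Taking $\partial_0e$ as the base point in the definition of the Gibbs measure $\widetilde m$ on $S\T$, we have
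\begin{equation}\label{product}
\widetilde m=\nu^-_{\partial_0e}\otimes\nu^+_{\partial_0e}\quad\text{on }[e].
\end{equation}
This measure is invariant under $\Gamma$ and $\phi$. The induced $\phi$-invariant measure on $\Gamma\backslash S\T$ is given by the following sum over orbits of edges:
\begin{equation}\label{quotient}
\int f\,dm=\sum_{\Gamma e}\frac1{|\Gamma_e|}\int_{[e]}f\,d\widetilde m.
\end{equation}

Since $m$ is finite, Poincar\'e recurrence shows that almost every geodesic has both ends in $\Lambda_\Gamma$. Conversely, the supports of $\nu^\pm_v$ contain $\Lambda_\Gamma$ by (a), so $\widetilde m[e]>0$ for every edge $e$ of $C\Lambda_\Gamma$. \emph{From now on, edges, geodesics and shadows are those of $C\Lambda_\Gamma$.} Then $\St$ is the set of all orbits of edges, and every shadow has positive measure for all $\nu_v^\pm$.

\subsection{The limit theorem for Markov chains}
We write $\pi(u)=\sum_x\pi(x)u(x)$. Consider an irreducible countable Markov chain of period $k$ with a finite non-zero stationary measure $\pi$. Its states split into \emph{cyclic classes} $A_j$, $j\in\Z/k\Z$, such that each step leads from $A_j$ to $A_{j+1}$ and $P^k$ is irreducible on each $A_j$. All classes have the same mass. The normalized restrictions $\pi_j$ of $\pi$ to $A_j$ satisfy $\pi_j(Pu)=\pi_{j+1}(u)$, and
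\begin{equation}\label{limit}
p^{(n)}(x,y)-\pi_{i+n}(y)\longrightarrow0\qquad\text{for each }x\in A_i\text{ and each state }y.
\end{equation}
See \cite{N}, Sections 1.7 and 1.8. In general this convergence can be arbitrarily slow.

\section{From the geodesic translation map to the Markov operator}\label{three}

\subsection{Averaging over the past and the future}
For a bounded measurable function $f$ on $\Gamma\backslash S\T$, let $Mf(e)$ be its $\widetilde m$-average over $[e]$. This is a function on $\St$, and $\int f\,dm=\pi(Mf)$ by \eqref{quotient}.

\begin{lem}\label{average}
Let $f,g$ be bounded measurable functions on $\Gamma\backslash S\T$ such that $f$ depends only on $(\xi_i)_{i\ge0}$ and $g$ only on $(\xi_i)_{i\le0}$. Then for all $n\ge0$,
$$\int(f\circ\phi^n)\,g\,dm=\pi(Mg\cdot P^nMf).$$
\end{lem}

\begin{proof}
On $[e]$, the function $f\circ\phi^n$ depends only on $\xi^+$, and $g$ only on $\xi^-$. By \eqref{product}, the integral equals $\pi(Mg\cdot M(f\circ\phi^n))$. By induction, it remains to show that $M(f\circ\phi)=PMf$.

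Let $\nu_e$ be the normalized restriction of $\nu^+_{\partial_0e}$ to $\Sh(e)$. Writing $f$ as a function of $(\xi_0,\xi^+)$, we have $Mf(e)=\int f(e,\omega)\,d\nu_e(\omega)$, and \eqref{chain} becomes
\begin{equation}\label{transition}
p(\Gamma e,y)=\sum_{e\to e',\ e'\in y}\nu_e(\Sh(e')).
\end{equation}
The shadows $\Sh(e')$ with $e\to e'$ partition $\Sh(e)$. On $\Sh(e')$ we have $(f\circ\phi)(e,\omega)=f(e',\omega)$, and $\nu_e$ is proportional to $\nu_{e'}$ by \eqref{conformal}. Hence
$$M(f\circ\phi)(e)=\sum_{e\to e'}\nu_e(\Sh(e'))\,Mf(e')=PMf(e),$$
as required.
\end{proof}

By \eqref{transition}, the paths of positive probability in $\St$ are exactly the images of the paths $e_0\to\cdots\to e_n$. In particular, each state has finitely many successors and predecessors.

\subsection{The cyclic classes}

\begin{lem}\label{period}
The chain \eqref{chain} is irreducible of period $k$. Its cyclic classes can be numbered so that $X=\{\xi_0\in A_0\}$.
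\end{lem}

\begin{proof}
Given edges $e$ and $e'$, use (b) to find a hyperbolic $\gamma\in\Gamma$ with repelling point in $\Sh(\overline{e'})$ and attracting point in $\Sh(e)$. A large power $\gamma^n$ maps the half-tree of $e'$ into that of $e$. This gives a path $e\to\cdots\to\gamma^ne'$, so the chain is irreducible.

A closed path of length $n\geq 1$ in $\St$ lifts to a path $e_0\to\cdots\to e_n=\gamma e_0$, and then $\gamma$ has translation length $n$. Conversely, the axis of an element of translation length $n\geq 1$ gives a closed path of length $n$. So the period is $k$.

Finally, $X=\{\xi_0\in A\}$ for some $A\subset\St$. Since $X$ is $\phi^k$-invariant, $A$ is a union of cyclic classes. Far along any geodesic, the distance to $o$ grows by one at each step, so exactly one of $k$ consecutive edges lies in $A$. Thus $A$ is a single class.
\end{proof}

As $m(X)=1$, every class has mass one. So $\pi_j$ is simply the restriction of $\pi$ to $A_j$.

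\begin{remark}\label{base}
If $k\le2$, then $S_o^k\T$ is invariant under $\Gamma$ and $\phi^k$ for every $o$, because $d(v,\gamma v)$ has the parity of the translation length of $\gamma$. For general $k$, any vertex $o$ of degree at least three in $C\Lambda_\Gamma$ will do. Indeed, any two edges leaving $o$ have a common predecessor, so they all lie in one class, say $A_0$. An edge $e$ with $d(o,\partial_0e)=j$ then lies in $A_j$ or $A_{-j}$, according as it points away from $o$ or towards it. So it lies in $A_0$ exactly when $k$ divides $j$.
\end{remark}

\section{Exponential decay of correlations}\label{four}

\subsection{Contraction on functions of mean zero}
Assume \eqref{WSG}. We may suppose that $B$ is non-empty and $t>0$ everywhere: replace any zero values of $t$ by $1$, and add the finitely many predecessors of those states to $B$.

\begin{lem}\label{weight}
There is $D\geq 1$ such that $P^nt\le Dt$ for all $n\ge0$. Moreover, $\pi(t)<\infty$ and $\inf t>0$.
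\end{lem}

\begin{proof}
With $K=\max_BPt$ we have $Pt\le\rho t+K$, so $P^nt\le t+K/(1-\rho)$. Since $B$ is finite, there is $D\ge1$ such that $P^nt\le Dt$ on $B$ for all $n$. By induction this holds everywhere, because outside $B$ we have $P^{n+1}t\le DPt\le Dt$. Now let $n\to\infty$ in a residue class modulo $k$. By \eqref{limit} and Fatou's lemma, $0<\pi_j(t)\le Dt(x)$ for all $j$ and $x$. This gives both remaining claims.
\end{proof}

Let $\|u\|_t=\sup|u|/t$, and let $H$ be the space of functions $u$ on $\St$ such that $\|u\|_t<\infty$ and $\pi_j(u)=0$ for all $j$. By Lemma \ref{weight} and the identity $\pi_j(Pu)=\pi_{j+1}(u)$, the space $H$ is well defined and $P$-invariant.

\begin{prop}\label{gap}
There is $0<\tau<1$ such that $\|P^nu\|_t\le 2D\tau^n\|u\|_t$ for all $u\in H$ and $n\ge0$.
\end{prop}

\begin{proof}
Let $a_n\le D$ be the norm of $P^n$ on $H$. Take $u\in H$ with $|u|\le t$, and $n\ge1$. If $x\notin B$, then \eqref{WSG} gives
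$$|P^nu(x)|\le a_{n-1}Pt(x)\le\rho\,a_{n-1}t(x).$$
If $x\in B$, say $x\in A_i$, then
$$|P^nu(x)|=|P^nu(x)-\pi_{i+n}(u)|\le\sum_y\bigl|p^{(n)}(x,y)-\pi_{i+n}(y)\bigr|\,t(y).$$
The last sum does not involve $u$. It tends to zero by \eqref{limit} and dominated convergence, since $\pi_{i+n}\le\pi$, stationarity gives $p^{(n)}(x,y)\le\pi(y)/\pi(x)$, and $\pi(t)<\infty$. As $B$ is finite, we obtain
$$a_n\le\max(\rho\,a_{n-1},\varepsilon_n)\qquad\text{with }\varepsilon_n\to0.$$
Thus $\limsup a_n\le\rho\limsup a_n$, so $a_n\to0$. Choose $N\geq 1$ with $a_N\le1/2$. Then $a_n\le D2^{-\lfloor n/N\rfloor}$, and we can take $\tau=2^{-1/N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_r(\xi)$ be the $\widetilde m$-average of $f$ over $\{\eta:\eta_i=\xi_i\text{ for }|i|\le r\}$, and define $g_r$ likewise. The function $f_r$ is $\Gamma$-invariant, has the same integral as $f$, and satisfies $\|f_r\|_\infty\le\|f\|_\infty$ and $\|f-f_r\|_\infty\le\var_r(f)$. The same holds for $g_r$, so
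$$|\Cov_n(f,g)-\Cov_n(f_r,g_r)|\le\var_r(f)\|g\|_\infty+\|f\|_\infty\var_r(g).$$

Put $h=f_r-\int_Xf\,dm$ on $X$, and extend $h$ and $g_r$ by zero outside $X$. Then $h\circ\phi^r$ depends only on $\xi_0,\dots,\xi_{2r}$, and $g_r\circ\phi^{-r}$ only on $\xi_{-2r},\dots,\xi_0$. Let $u=M(h\circ\phi^r)$ and $v=M(g_r\circ\phi^{-r})$. By the invariance of $m$ and Lemma \ref{average},
$$\Cov_n(f_r,g_r)=\int(h\circ\phi^{kn-r})(g_r\circ\phi^{-r})\,dm=\pi(v\cdot P^{kn-2r}u).$$
The bounded function $u$ vanishes outside $A_{-r}$ by Lemma \ref{period}, and $\pi(u)=\int h\,dm=0$. Hence $u\in H$, with $\|u\|_t\le2\|f\|_\infty/\inf t$. Since $|v|\le\|g\|_\infty$, Proposition \ref{gap} gives
$$|\Cov_n(f_r,g_r)|\le\frac{4D\,\pi(t)}{\inf t}\,\tau^{kn-2r}\|f\|_\infty\|g\|_\infty.$$
This proves \eqref{estimate}. If $\var_r(f)$ and $\var_r(g)$ are $O(\lambda^r)$, then the choice $r=\lfloor kn/3\rfloor$ gives the last assertion, with $\theta=\max(\tau,\lambda)^{k/3}$.
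\end{proof}

\subsection{An example which is not full}

\begin{exam}
Let the lattice $\Gamma=\mathrm{PGL}_2(\mathbb F_q[Y])$ act on the Bruhat--Tits tree of $\mathrm{PGL}_2$ over $\mathbb F_q((Y^{-1}))$, with $\widetilde F=0$. The quotient is a ray with outward edges $e_1,e_2,\dots$, and a vertex which does not lie over its origin has one outward and $q$ inward edges (\cite{Se}, II.1.6). Exchanging two inward branches at such a vertex preserves the projection. Infinitely many of these exchanges fix a given vertex, so the discrete group $\Gamma$ is not full. The chain is
$$p(e_i,e_{i+1})=\frac1q,\qquad p(e_i,\overline{e_i})=1-\frac1q,\qquad p(\overline{e_{i+1}},\overline{e_i})=p(\overline{e_1},e_1)=1.$$
Condition \eqref{WSG} holds with $t(e_i)=4q^{i/2}$, $t(\overline{e_i})=q^{i/2}$, $B=\{\overline{e_1}\}$ and $\rho=q^{-1/2}+1/4$. So Theorem \ref{main} recovers the exponential mixing of $\phi^2$ for this group, which is also covered by \cite{BPP}.
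\end{exam}

\end{document}
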